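# Local limit theorems for Lamperti's problem and for asymptotically homogeneous Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renewal theorems for a Markov chain on the half-line describe the sum $\sum_nP^n(x,y)$. We find the asymptotics of its individual terms, for non-reversible chains with unbounded jumps. For drift of order $1/x$ we prove a local limit theorem with the Bessel kernel, in ratio form and uniformly up to the boundary. We also obtain local asymptotics of the first return time, in the positive recurrent, null recurrent and transient cases. For asymptotically homogeneous chains with drift $\sim\mu x^{-\beta}$, $0\le\beta<1$, we prove a Gaussian local limit theorem centred by the renewal function. No rate of convergence of the drift or of the jumps is assumed.

## 1. Introduction

Let $X$ be an irreducible Markov chain on $\mathbb Z_+=\{0,1,\dots\}$ with kernel $P$. Let $\xi(x)$ be its jump from $x$, and put $m_j(x)=\mathbb E\xi(x)^j$ and $G=\sum_{n\ge0}P^n$. We always assume

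**(M)** $\sup_x\mathbb E|\xi(x)|^p<\infty$ for some $p>2$.

The other hypotheses are the following.

**(L)** $xm_1(x)\to\mu\in\mathbb R$ and $m_2(x)\to b\in(0,\infty)$. We put $\delta=1+2\mu/b$.

**(I)** There are $r\ge1$ and $\varepsilon_0>0$ such that $P^r(x,y)\ge\varepsilon_0$ whenever $|x-y|\le1$.

**(T)** $d(x):=\mathbb P(\xi(x)<-x/2)=O(x^{-q})$ for some $q>\delta$. This is automatic if $p>\delta$, and we may always take $q\ge p$.

**(AH)** As $x\to\infty$, $\xi(x)$ converges in law to a variable $\xi$ with law $F$, and the differences of points of $\operatorname{supp}F$ generate $\mathbb Z$.

It suffices to check (I) for large $x$. Indeed, all large states then lie in one cyclic class, so the chain is aperiodic, and $r$ can be replaced by a large multiple. In particular, (AH) and (L) imply (I).

### 1.1. Previous results

Korshunov [K2] proved the key renewal theorem for asymptotically homogeneous chains with positive limiting drift. Denisov, Korshunov and Wachtel [DKW1, DKW2] extended it to vanishing drift. Much less is known about $P^n(x,y)$ itself.

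Under (L), weak convergence to the Bessel process of dimension $\delta$ goes back to Lamperti [L2]. The best local results are due to Alexander [A], who treats recurrent chains with jumps $\pm1$ by couplings special to birth-and-death chains. Lo, Menshikov and Wade [LMW, §3] point out that local theorems were available only for nearest-neighbour chains. For transient chains they single out as unproved even the rough estimate
$$\log P^n(0,0)\sim-\tfrac\delta2\log n. \tag{1.1}$$

For drift $\mu x^{-\beta}$ with $0<\beta<1$, Menshikov and Wade [MW] proved an integral central limit theorem. They assume $p>2+2\beta$ and an error $o(x^{-(1+\beta)/2})$ in the drift, and they ask whether any weak limit theory exists without this rate. For non-vanishing drift, a local theorem under additional rate assumptions is in [K1]. Local theorems for related models are in [DG1, DG2] (bounded jumps, diffusive and ballistic regimes) and [EPW] (oscillating walks).

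### 1.2. Results

For $\delta>0$ put
$$\mathcal B_\delta(u,v)=\frac{2^{1-\delta/2}}{\delta}\,e^{-(u^2+v^2)/2}\sum_{j\ge0}\frac{(uv/2)^{2j}}{j!\,\Gamma(j+\delta/2)} .$$
This function is symmetric, continuous and positive on $[0,\infty)^2$. The Bessel process of dimension $\delta$ has transition density $\mathcal B^t_\delta(u,v)=t^{-\delta/2}\mathcal B_\delta(u/\sqrt t,v/\sqrt t)$ with respect to $d(v^\delta)$ [RY, Ch. XI].

**Theorem 1.** *Assume (M), (L), (I), (T) and $\delta>0$. Then $P$ has an invariant measure $\pi$, unique up to a factor, and $V(z)=\pi[0,z]$ is regularly varying with index $\delta$. For every $K$, as $n\to\infty$, uniformly in $0\le x,y\le K\sqrt n$,*
$$P^n(x,y)\sim\frac{\pi(y)}{V(\sqrt{bn})}\;\mathcal B_\delta\Big(\frac x{\sqrt{bn}},\frac y{\sqrt{bn}}\Big).$$
*Under (AH), $\pi(y)\sim\delta V(y)/y$. If $\sum_{x\ge1}|m_1(x)-(\delta-1)m_2(x)/(2x)|<\infty$, then $V(z)\sim cz^\delta$.*

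In particular, $P^n(0,0)$ is regularly varying with index $-\delta/2$, which proves (1.1) in a sharp form. Under (AH), for fixed $x$ and $v=y/\sqrt{bn}$ in a compact subset of $(0,\infty)$, we get the local form of Lamperti's theorem:
$$\sqrt{bn}\,P^n(x,y)\sim\frac{2^{1-\delta/2}}{\Gamma(\delta/2)}\,v^{\delta-1}e^{-v^2/2}.$$
Chains with jumps $\pm1$ are covered by passing to $X_{2n}/2$.

Let $\tau=\min\{n\ge1:X_n=0\}$ and $f_n=\mathbb P_0(\tau=n)$.

**Theorem 2.** *Assume (I) and (L), with any $\delta\in\mathbb R$, and (M) with $p>\hat\delta:=2+|\delta-2|$. Assume that the restriction of $P$ to $\mathbb N=\{1,2,\dots\}$ is irreducible. Then $f_n$ is regularly varying with index $-\hat\delta/2$. There are positive functions $H,H^*$ on $\mathbb N$, with $H$ regularly varying of index $(2-\delta)^+$, such that for every $K$, uniformly in $1\le x,y\le K\sqrt n$,*
$$\mathbb P_x(\tau=n)\sim H(x)\,e^{-x^2/(2bn)}f_n,$$
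$$\mathbb P_x(X_n=y,\ \tau>n)\sim H(x)H^*(y)\,\frac{\mathcal B_{\hat\delta}(x/\sqrt{bn},\,y/\sqrt{bn})}{\mathcal B_{\hat\delta}(0,0)}\,f_n .$$

The third theorem treats larger drifts. The case $\beta=0$ is the regime of [K2]. Let $\phi$ be the standard normal density.

**Theorem 3.** *Assume (M), (AH) and $m_1(x)\sim\mu x^{-\beta}$, where $\mu>0$ and $0\le\beta<1$. Fix $x$ and put*
$$\sigma^2=\operatorname{Var}\xi,\qquad U(y)=\sum_{w<y}G(x,w),\qquad s(y)^2=\frac{\sigma^2y^{1+3\beta}}{\mu^3(1+3\beta)} .$$
*Then, as $y\to\infty$, uniformly in $n$,*
$$P^n(x,y)=\frac{y^\beta}{\mu\,s(y)}\Big[\phi\Big(\frac{n-U(y)}{s(y)}\Big)+o(1)\Big].$$
*Consequently, let $y_n=\min\{y:U(y)\ge n\}$ and $\sigma_n^2=\sigma^2n(1+\beta)/(1+3\beta)$. For every $K$, uniformly in $|y-y_n|\le K\sqrt n$,*
$$P^n(x,y)\sim\sigma_n^{-1}\phi\big((y-y_n)/\sigma_n\big).$$

This answers the question of [MW] for asymptotically homogeneous lattice chains. Section 8 shows that the exponent in (T) cannot be lowered. It also shows that Theorem 3, unlike the renewal theorem, fails on $\mathbb R$ under weak convergence of the jumps alone.

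### 1.3. Method

The main point behind Theorems 1 and 2 is that a stationary flow on the half-line has zero flux through every cut. This forces a sector condition, so energy methods apply although the chain is not reversible. For Theorem 3, a bound on local times gives an integrable bound on the Fourier transform of $n\mapsto P^n(x,y)$.

Several ideas are borrowed. Sector conditions for flows made of cycles appear in [V, Ma]. Resistance estimates give local limit theorems for reversible walks in [CH], and Lemma 7 uses Nash's inequality [N]. Lemma 4 is the compactness argument of [K2]. Doob transforms of Lamperti chains are used in [DKW2, LMW].

Standard facts on regular variation [BGT] are used freely. Constants $c,C>0$ may change from line to line.

## 2. Two tools

For $k\ge0$ put
$$a_k(x)=\begin{cases}\mathbb E(x+\xi(x)-k)^+,&x<k,\\ \mathbb E(k-x-\xi(x))^+,&x\ge k,\end{cases}\qquad A_\nu(k)=\sum_x\nu(x)a_k(x).$$
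By (M) and direct summation,
$$a_k(x)\le C(1+|x-k|)^{1-p},\qquad a_k(x)\le k\,d(x)\ \ (x\ge2k),\qquad\sum_ka_k(x)=\frac{m_2(x)-m_1(x)}2. \tag{2.1}$$
The function $\varphi_k(x)=(k-x)^+$ has finite support, and $P\varphi_k-\varphi_k=a_k-m_1\mathbf 1_{[0,k)}$. Hence, if $\nu=\nu P+\omega$ on $[0,k)$, we have the Tanaka-type identity
$$A_\nu(k)=\sum_{x<k}\nu(x)m_1(x)-\sum_x\omega(x)(k-x)^+. \tag{2.2}$$

**Lemma 4.** *Assume (AH) and put $c_F=\mathbb E\xi(\xi-1)/2$. Let $k\to\infty$ along a sequence. Let the measures $\nu=\nu_k$ satisfy $\nu\le C$ on $[k/2,3k]$ and*
$$k^{1-p}\sum_{x<k/2}\nu(x)+k\sum_{x>3k}\nu(x)d(x)\to0. \tag{2.3}$$
*Suppose that for each fixed $i$, eventually $\nu(k+i)=\nu P(k+i)$. Then $\nu(k+i)-\nu(k)\to0$ for each $i$, and $A_\nu(k)-c_F\nu(k)\to0$.*

*Proof.* Take any subsequence along which $\nu(k+i)\to\lambda(i)$ for all $i\in\mathbb Z$. The function $\lambda$ is bounded. By (M), (2.3) and dominated convergence, $\lambda=\lambda*F$. Bounded solutions of this equation are constant, by the Choquet–Deny theorem [CD].

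By uniform integrability, $a_k(k+i)$ converges for each $i$ to the corresponding quantity for $F$, and these limits sum to $c_F$. So (2.1) and (2.3) give $A_\nu(k)\to c_F\lambda(0)$. ∎

## 3. The invariant measure

Sections 3–5 assume the hypotheses of Theorem 1.

**Lemma 5.** *A positive invariant measure exists. For any such measure $\pi$, the function $V$ is regularly varying with index $\delta$, and $\pi(x)\asymp V(x)/(1+x)$. The last two assertions of Theorem 1 hold.*

*Proof.* By (M) and (L), $a_k(k)=\mathbb E\xi(k)^-\ge c$ for $k\ge x_0$, where $x_0$ is a large constant.

*Step 1: a priori bounds.* Let $\nu(x_0)>0$ and $\nu=\nu P$ on $[0,M)$, where $M\le\infty$. Write $A=A_\nu$ and $\rho=\nu/A$. Then $\rho(k)\le C$ for $x_0\le k\le M$, and (2.2) gives
$$A(k+1)=A(k)\big(1+\rho(k)m_1(k)\big)=A(k)\big(1+O(1/k)\big),\qquad x_0\le k<M. \tag{3.1}$$
Put
$$\theta(k)=A(k)^{-1}\sum_{|x-k|>\sqrt k}\nu(x)a_k(x)\in[0,1].$$
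By (3.1), for $2x_0\le k\le M/2$,
$$\sum_{|x-k|\le\sqrt k}\rho(x)a_k(x)=1-\theta(k)+O(k^{-1/2}).$$
Divide by $k$ and sum over $K\le k<K'$, where $2x_0\le K\le K'\le\min(2K,M/2)$. The $O(\sqrt K)$ values of $x$ near the endpoints contribute $O(K^{-1/2})$. For the other values, sum over $k$ using (2.1). With $\eta=\frac12\min(1,p-2)$ we obtain
$$\sum_{K\le x<K'}\frac{\rho(x)m_2(x)}{2x}=\sum_{K\le k<K'}\frac{1-\theta(k)}k+O(K^{-\eta}). \tag{3.2}$$
Let $e(x)=|m_1(x)-(\delta-1)m_2(x)/(2x)|$, which is $o(1/x)$. By (3.1) and (3.2),
$$\log\frac{A(K')}{A(K)}=(\delta-1)\sum_{K\le k<K'}\frac{1-\theta(k)}k+O\Big(K^{-\eta}+\sum_{K\le x<K'}e(x)\Big). \tag{3.3}$$
Since $0\le\theta\le1$, (3.1) and (3.3) give, for each $\varepsilon>0$,
$$c\,(k'/k)^{\min(\delta-1,0)-\varepsilon}\le\frac{A(k')}{A(k)}\le C\,(k'/k)^{(\delta-1)^++\varepsilon},\qquad x_0\le k\le k'\le M. \tag{3.4}$$
The constants do not depend on $\nu$ or $M$.

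*Step 2: existence.* Let $\pi_M$ be stationary for the chain on $[0,M]$ that moves from $x$ to $\min(x+\xi(x),M)$. Every state $x\ge x_0$ has a downward jump, so for large $M$ every closed class contains $x_0$. Normalise by $\pi_M[0,x_0]=1$.

By (2.2) and Step 1, $\pi_M(x)\le C(1+x)^{(\delta-1)^++\varepsilon}$. Also $P(x,y)\le Cx^{-q}$ for $x>2y$, and $q>\max(\delta,2)$. By dominated convergence, a subsequential limit of $\pi_M$ is invariant. It is nonzero, hence positive.

*Step 3: asymptotics.* Apply Step 1 to an invariant $\pi$, with $M=\infty$. Since $\delta>0$, the lower exponent in (3.4) can be taken larger than $-1$. Hence the left side of (2.3) for $\nu=\pi$ is $O(A(k)k^{2-p})$. Together with (2.1), this gives
$$\sum_{|x-k|>L}\pi(x)a_k(x)\le CA(k)L^{2-p},\qquad1\le L\le k/2 .$$
Take $L$ to be a large constant. Since $\pi(x\pm1)\ge\varepsilon_0\pi(x)$ by (I), we get $A(k)\le C\pi(k)$. Thus $\pi\asymp A$.

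Next take $L=\sqrt k$, which gives $\theta(k)=O(k^{-\eta})$. By (3.3), $A$ is regularly varying with index $\delta-1$, and $A(k)\sim ck^{\delta-1}$ if $\sum e(x)<\infty$.

By (3.2), $\sum_{K\le x<\lambda K}\rho(x)/x\to(2/b)\log\lambda$ for $1<\lambda\le2$. Sum $\pi=\rho A$ over geometric blocks of ratio $\lambda$ and let $\lambda\downarrow1$. This gives
$$V(z)\sim\frac2b\sum_{k\le z}A(k)\sim\frac{2zA(z)}{b\delta}.$$
Under (AH), Lemma 4 with $\nu=\pi/A(k)$ gives $\pi(k)\sim2A(k)/b\sim\delta V(k)/k$. ∎

## 4. Energy estimates

Norms and inner products are those of $L^2(\pi)$. The adjoint $P^*(y,x)=\pi(x)P(x,y)/\pi(y)$ is a Markov kernel and also satisfies (I). Put $\nabla f(k)=f(k)-f(k-1)$ and
$$\mathcal D(f)=\sum_{k\ge1}\pi(k)\,\nabla f(k)^2,\qquad R(x,y)=\sum_{x\wedge y<k\le x\vee y}\frac1{\pi(k)}.$$
By Cauchy–Schwarz, $|f(x)-f(y)|^2\le R(x,y)\mathcal D(f)$. Lemma 5 gives $\pi(x)R(0,x)\le x^{\max(\delta,2)-1+o(1)}$, so
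$$\sum_x\pi(x)R(0,x)d(x)<\infty. \tag{4.1}$$

**Lemma 6.** *The following hold for $P$ and for $P^*$:*
$$\langle(I-P)f,f\rangle\ge c\,\mathcal D(f),\qquad|\langle(I-P)f,g\rangle|\le C\,\mathcal D(f)^{1/2}\mathcal D(g)^{1/2}, \tag{4.2}$$
$$\|(I-P)P^n\|\le\frac C{n+1},\qquad\mathcal D(P^nf)\le\frac{C\|f\|^2}{n+1}. \tag{4.3}$$

*Proof.* By invariance, the triangle inequality and (I),
$$2r^2\langle(I-P)f,f\rangle\ge\sum_{x,y}\pi(x)P^r(x,y)(f(x)-f(y))^2\ge\varepsilon_0\mathcal D(f).$$

For the sector inequality, write $w(x,y)=\pi(x)P(x,y)$. We first show that
$$\sup_k\sum_{x,y:\ x\wedge y<k\le x\vee y}w(x,y)R(x,y)<\infty. \tag{4.4}$$
The terms with $y<x/2$ are controlled by (4.1). For $y\ge x/2$, Lemma 5 gives
$$\pi(x)R(x,y)\le C|y-x|\Big(1+\frac{|y-x|}{1+x}\Big).$$
Only jumps with $|y-x|\ge|x-k|$ occur in (4.4). So these terms contribute at most
$$C\sum_x\big[(1+|x-k|)^{1-p}+(1+x)^{-1}(1+|x-k|)^{2-p}\big]\le C .$$

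Since $\mathcal D(f)\le C\|f\|^2$, we may take $f$ and $g$ finitely supported. Let $\chi_k(x,y)=\mathbf 1_{x<k}-\mathbf 1_{y<k}$, so that $f(y)-f(x)=\sum_k\nabla f(k)\chi_k(x,y)$. Invariance gives the zero-flux identity $\sum_{x,y}w(x,y)\chi_k(x,y)=0$. Therefore
$$\langle(I-P)f,g\rangle=-\sum_k\nabla f(k)\sum_{x,y}w(x,y)\chi_k(x,y)\,\big(g(x)-g(k)\big).$$
Put $S_f(x,y)=\sum_{x\wedge y<k\le x\vee y}|\nabla f(k)|$. If $\chi_k(x,y)\ne0$, then $|g(x)-g(k)|\le S_g(x,y)$. So the last display is at most $\sum wS_fS_g$ in modulus. Moreover,
$$S_f(x,y)^2\le R(x,y)\sum_{x\wedge y<k\le x\vee y}\pi(k)\nabla f(k)^2,$$
so (4.4) gives $\sum wS_f^2\le C\mathcal D(f)$. Cauchy–Schwarz now proves (4.2).

By (I),
$$\|f\|^2-\|P^rf\|^2=\sum_x\pi(x)\operatorname{Var}_xf(X_r)\ge c\,\mathcal D(f). \tag{4.5}$$
Hence $\sum_{j\ge0}\mathcal D(P^jf)\le C\|f\|^2$, and likewise for $P^*$. By (4.2) and Cauchy–Schwarz,
$$(n+1)\,|\langle(I-P)P^nf,g\rangle|=\Big|\sum_{j=0}^n\langle(I-P)P^jf,(P^*)^{n-j}g\rangle\Big|\le C\|f\|\|g\|.$$
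This is the first bound in (4.3). The second follows from it on applying (4.5) to $P^nf$. ∎

Put $\kappa_n(x,y)=P^n(x,y)/\pi(y)$.

**Lemma 7.** *Fix $K\ge1$. For large $N$, $N^2/K\le n\le KN^2$ and $x,x',y\le KN$,*
$$V(N)\,|\kappa_{n+1}(x,y)-\kappa_n(x,y)|\le C_KN^{-2}, \tag{4.6}$$
$$V(N)^2\,|\kappa_n(x,y)-\kappa_n(x',y)|^2\le C_KN^{-2}V(N)R(x,x'). \tag{4.7}$$
*The analogue of (4.7) holds in the second variable. If $\delta\ge2$, then for all $n,x,y$,*
$$\kappa_n(x,y)\le C/V(\sqrt n). \tag{4.8}$$

*Proof.* We claim that in the stated range
$$\|\kappa_n(x,\cdot)\|^2+\|\kappa_n(\cdot,x)\|^2\le C_K/V(\sqrt n), \tag{4.9}$$
and that for $\delta\ge2$ this holds for all $n,x$ with one constant. Exchanging $P$ and $P^*$ exchanges the two terms, so it suffices to treat one.

*Case $\delta<2$.* Karamata's theorem gives $R(0,KN)\le C_KN^2/V(N)$. Let $\|f\|\le1$. Some $z\le N$ satisfies $|P^nf(z)|^2\le1/V(N)$. By (4.3), $|P^nf(x)-P^nf(z)|^2\le C_K/V(N)$. Since $P^nf(x)=\langle\kappa_n(x,\cdot),f\rangle$, (4.9) follows.

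*Case $\delta\ge2$.* Now $\pi(x)\le C\pi(k)$ for $x\le k$. Partition $\mathbb Z_+$ into intervals $E$ of $m$ integers. Each has $\pi(E)\ge cV(m)$, and
$$\sum_E\pi f^2=\frac1{\pi(E)}\Big(\sum_E\pi f\Big)^2+\frac1{\pi(E)}\sum_{x<y\text{ in }E}\pi(x)\pi(y)(f(x)-f(y))^2 .$$
Here $\pi(x)(f(x)-f(y))^2\le Cm\sum_{k\in E,\,k\ge1}\pi(k)\nabla f(k)^2$. Summing over $E$ gives the Nash inequality
$$\|f\|^2\le Cm^2\mathcal D(f)+C\|f\|_{L^1(\pi)}^2/V(m).$$
Let $u_n=\|\kappa_n(\cdot,y)\|^2$. This sequence is nonincreasing, $u_0=1/\pi(y)\le C$, and $\|\kappa_n(\cdot,y)\|_{L^1(\pi)}=1$. By (4.3),
$$u_{2n}\le Cm^2u_n/n+C/V(m).$$
Take $m=\lceil\eta\sqrt n\rceil$ with $\eta$ small. For large $n$ we get $V(\sqrt{2n})u_{2n}\le\frac12V(\sqrt n)u_n+C$. Iteration proves (4.9).

Finally, $\kappa_{i+j+k}(x,y)=\langle\kappa_i(x,\cdot),P^j\kappa_k(\cdot,y)\rangle$. Splitting $n$ into comparable parts and using (4.3) and (4.9) gives (4.6) and (4.8). It also gives $\mathcal D(\kappa_n(\cdot,y))\le C_K/(N^2V(N))$, which implies (4.7). ∎

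## 5. Proof of Theorem 1

Let $N\to\infty$, $bn/N^2\to t>0$, $x/N\to u\ge0$ and $y/N\to v\ge0$. We shall prove
$$V(N)\kappa_n(x,y)\to\mathcal B^t_\delta(u,v). \tag{5.1}$$
Convergence along all such sequences means locally uniform convergence. As $\mathcal B_\delta$ is positive, this gives the asymptotic formula. It also gives $P^n(0,y)/P^n(0,0)\to\pi(y)/\pi(0)$, and hence uniqueness of $\pi$.

*Step 1: the weak limit.* We include a short proof under our hypotheses. For $\lambda>0$ let
$$\Psi(t,u)=(1+2\lambda t)^{-\delta/2}e^{-\lambda u^2/(1+2\lambda t)}=\int_0^\infty e^{-\lambda v^2}\mathcal B^t_\delta(u,v)\,d(v^\delta).$$
It solves $\partial_t\Psi=\frac12\Psi_{uu}+\frac{\delta-1}{2u}\Psi_u$. Its derivatives and $\Psi_u/u$ are bounded. By Taylor's formula and (M), uniformly in $z$ and $t'\ge b/N^2$,
$$\mathbb E_z\Psi\Big(t'-\frac b{N^2},\frac{X_1}N\Big)-\Psi\Big(t',\frac zN\Big)=N^{-2}\,O\big(|zm_1(z)-\mu|+|m_2(z)-b|\big)+o(N^{-2}).$$
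Since $\pi$ is infinite, the chain is not positive recurrent. So for each fixed $z$,
$$\sum_{j<n}P^j(x,z)\le\sum_{j<n}P^j(z,z)=o(n).$$
Telescoping gives $\mathbb E_xe^{-\lambda X_n^2/N^2}\to\Psi(t,u)$. Thus $X_n/N$ converges in law to $\mathcal B_\delta^t(u,v)\,d(v^\delta)$.

*Step 2: the case $v>0$ or $\delta<2$.* Let $E=[(v-\eta)^+,v+\eta]$. By Step 1 and Lemma 5, the $\pi$-average of $V(N)\kappa_n(x,\cdot)$ over $NE$ converges to the $d(v^\delta)$-average of $\mathcal B^t_\delta(u,\cdot)$ over $E$.

By (4.7) and Lemma 5, the squared oscillation of $V(N)\kappa_n(x,\cdot)$ on $NE$ has upper limit at most $C\int_Ez^{1-\delta}dz$. This tends to $0$ with $\eta$, which proves (5.1).

*Step 3: the case $v=0$ and $\delta\ge2$.* Let $X^*$ be the chain with kernel $P^*$. Let $J$ be independent of it and uniform on $\{0,\dots,\lfloor\eta N^2\rfloor\}$, where $\eta\le1$. We have $\kappa_{n+j}(x,y)=\mathbb E_y\kappa_n(x,X^*_j)$, so (4.6) gives
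$$V(N)\kappa_n(x,y)=\mathbb E_y\big[V(N)\kappa_n(x,X_J^*)\big]+O(\eta).$$
The function $V(N)\kappa_n(x,\cdot)$ is bounded, by (4.8). By Step 2 it is uniformly close to $\mathcal B^t_\delta(u,\cdot/N)$ on $[\varepsilon'N,\varepsilon N]$. It therefore suffices to prove
$$\lim_{\varepsilon'\to0}\limsup_N\mathbb P_y(X_J^*<\varepsilon'N)=0\quad\text{for each }\eta, \tag{5.2}$$
$$\lim_{\eta\to0}\limsup_N\mathbb P_y(X_J^*>\varepsilon N)=0\quad\text{for each }\varepsilon. \tag{5.3}$$
By (4.8), $\mathbb P_y(X_j^*<\varepsilon'N)\le\min\{1,CV(\varepsilon'N)/V(\sqrt j)\}$. This proves (5.2).

For (5.3), let $B=[0,\varepsilon N/4)$. Let $T$ be the exit time of $X^*$ from $B$, and $G_B^*$ the Green function of $X^*$ killed at $T$. For $z\in B$ put $g=G_B^*(\cdot,z)/\pi(z)$, which vanishes off $B$. By (4.2),
$$g(z)=\langle(I-P^*)g,g\rangle\ge c\,\mathcal D(g)\ge c\,g(z)^2/R(0,\lceil\varepsilon N/4\rceil).$$
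So $G^*_B(y,z)\le G_B^*(z,z)\le C\pi(z)R(0,\lceil\varepsilon N/4\rceil)$. Using (4.1),
$$\mathbb P_y(X_T^*>\varepsilon N/2)=\sum_{z\in B}\sum_{w>\varepsilon N/2}G_B^*(y,z)P^*(z,w)\le C\sum_{w>\varepsilon N/2}\pi(w)R(0,w)d(w)\to0 .$$
By the strong Markov property at $T$, the probability in (5.3) is at most
$$o(1)+\max_{\varepsilon N/4\le z\le\varepsilon N/2}\mathbb P_z(X^*_J>\varepsilon N).$$
If $z/N\to v'\in[\varepsilon/4,\varepsilon/2]$ and $bj/N^2\to t'>0$, then Step 2 gives
$$\mathbb P_z(X_j^*\le\varepsilon N)=\sum_{w\le\varepsilon N}\pi(w)\kappa_j(w,z)\to\int_0^\varepsilon\mathcal B_\delta^{t'}(u',v')\,d(u'^\delta).$$
By symmetry, this is the probability that a Bessel process started at $v'$ is at most $\varepsilon$ at time $t'$. It tends to $1$ as $t'\to0$, uniformly in $v'$. Bounded convergence proves (5.3). ∎

## 6. Proof of Theorem 2

Let $Q$ be the restriction of $P$ to $\mathbb N$. Its Green function $G_Q$ is finite. Functions on $\mathbb N$ are extended by $0$ at $0$. We construct a harmonic function $H$ for $Q$, find the asymptotics of its gradient, and apply Theorem 1 to the Doob transform.

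### Step 1: a hitting estimate

Fix a small $\eta>0$. Let $\zeta$ be the first time at which $X=y$ or $|X-y|\ge\eta y$. We claim that for large $y$ and $X_0=y\pm1$,
$$\mathbb E|X_\zeta-y|\le C,\qquad\mathbb E\zeta\le C\eta y,\qquad\mathbb P(X_\zeta\ne y)\le\frac C{\eta y}, \tag{6.1}$$
with $C$ independent of $\eta$.

Choose $\alpha\in(0,1)$ with $\alpha>3-p$, and put $\psi(z)=|z-y|+|z-y|^\alpha$. Let $t=|z-y|\ge1$. For integer $j$, the remainder $\psi(z+j)-\psi(z)-\psi'(z)j$ is at most $4|j|$. For $|j|\le t/2$ it is at most $-ct^{\alpha-2}j^2$. So for a large constant $L$ and $L\le t<\eta y$,
$$P\psi(z)-\psi(z)\le C/y-ct^{\alpha-2}+Ct^{1-p}\le C/y .$$
For $t<L$ this drift is bounded. By (I), the expected time spent in $\{t<L\}$ before hitting $y$ is bounded as well. Hence
$$\mathbb E|X_\zeta-y|\le C+C\,\mathbb E\zeta/y.$$

Let $\chi(z)=(z-y)^2$ for $|z-y|\le2\eta y$, continued along its tangent lines. By convexity, for $|z-y|<\eta y$,
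$$P\chi(z)-\chi(z)\ge\mathbb E[\xi(z)^2;|\xi(z)|\le\eta y]-2\eta y|m_1(z)|\ge b/2 .$$
So $\mathbb E\zeta\le C\eta y\,\mathbb E|X_\zeta-y|$. Both expectations are finite, and for small $\eta$ the two inequalities give (6.1).

### Step 2: the harmonic function

Let $h>0$ satisfy $Qh\le h$. By (6.1), $h(y\pm1)\ge(1-C/y)h(y)$ for large $y$. Together with the irreducibility of $Q$, this gives
$$|\log h(y+1)-\log h(y)|\le C/y,\qquad y\ge1. \tag{6.2}$$
We claim also that for each $\varepsilon>0$, with constants independent of $h$,
$$c\,(y/x)^{-(\delta-2)^+-\varepsilon}\le h(y)/h(x)\le C\,(y/x)^{(2-\delta)^++\varepsilon},\qquad1\le x\le y. \tag{6.3}$$

We may assume that $x$ is large and $x<y$. If $\alpha(\alpha+\delta-2)>0$, then for large $z$, uniformly in $0\le a\le z^\alpha$,
$$\mathbb E\big[(z+\xi(z))^\alpha-a;\ |\xi(z)|\le z/2\big]=z^\alpha-a+\big(\tfrac b2\alpha(\alpha+\delta-2)+o(1)\big)z^{\alpha-2}\ge z^\alpha-a .$$
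Take $\alpha=(2-\delta)^++\varepsilon$. Then $w(z)=(z^\alpha-(x/2)^\alpha)^+\mathbf 1_{z\le2y}$ is subharmonic on $(x/2,y)$. By (6.2), $h\ge c\,h(y)y^{-\alpha}w$ outside this interval. The maximum principle gives the same inequality at $x$, which is the upper bound in (6.3).

For the lower bound, take $\alpha=-(\delta-2)^+-\varepsilon$ and $w(z)=(z^\alpha-(2y)^\alpha)^+\mathbf 1_{z\ge x/2}$. Compare $h$ with $c\,h(x)x^{-\alpha}w$ on $(x,2y)$ in the same way.

Apply these bounds to $h_j=G_Q(\cdot,j)/G_Q(1,j)$. By dominated convergence, a subsequential limit $H>0$ satisfies $QH=H$, (6.2) and (6.3). In particular $H(x+j)/H(x)\le C(1+|j|)^{|\delta-2|+\varepsilon}$. Since $p>\hat\delta$, there is $p'>2$ such that
$$\sup_{x\ge1}\ \mathbb E\big[|\xi(x)|^{p'}H(x+\xi(x))\big]/H(x)<\infty. \tag{6.4}$$

### Step 3: scaling limits of $H$

By (6.2), every sequence $y\to\infty$ has a subsequence along which $H(\lfloor vy\rfloor)/H(y)\to\Phi(v)$ locally uniformly on $(0,\infty)$. The limit $\Phi$ is positive and continuous. Put $\mathcal L\varphi=\varphi''+(\delta-1)\varphi'/v$.

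Suppose that $\varphi$ is smooth and $\Phi-\varphi$ has a strict local minimum at $v_0$. For small $\eta$, the function $H(x)/H(y)-\varphi(x/y)$ attains its minimum over $|x/y-v_0|\le\eta$ at a point $x$ with $x/y\to v_0$. At this point, harmonicity and (6.4) give
$$0\ge\mathbb E\Big[\varphi\Big(\frac{x+\xi(x)}y\Big)-\varphi\Big(\frac xy\Big);\ |\xi(x)|\le\frac{\eta y}2\Big]+o(y^{-2})=y^{-2}\Big(\frac b2\mathcal L\varphi(v_0)+o(1)\Big).$$
So $\mathcal L\varphi(v_0)\le0$. The reverse inequality holds at strict local maxima.

Consequently $\Phi$ is both concave and convex as a function of $v^{2-\delta}$, or of $\log v$ if $\delta=2$. Being positive, it has the form
$$\Phi(v)=c_1+c_2v^{2-\delta},\qquad c_1,c_2\ge0. \tag{6.5}$$

### Step 4: the gradient of $H$

Put $g(y)=y\,(H(y+1)/H(y)-1)$. We show that $g(y)\to\Phi'(1)$ along the subsequence above.

Start the chain at $y+1$, take $\zeta$ as in Step 1, and put
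$$W=H(X_\zeta)/H(y)-1-\Phi'(1)(X_\zeta-y)/y .$$
There are three cases.

- If $X_\zeta=y$, then $W=0$.
- The event $0<|X_\zeta-y|\le2\eta y$ has probability at most $C/(\eta y)$. On it, $|W|\le C\eta^2+o(1)$.
- If $|X_\zeta-y|>2\eta y$, the last jump exceeded $\eta y$. By (M) and (6.4), this event contributes at most $\mathbb E\zeta\cdot o(y^{-2})=o(1/y)$ to $\mathbb E|W|$.

Thus $y\,\mathbb EW=O(\eta)+o(1)$. Optional stopping gives $\mathbb EH(X_\zeta)=H(y+1)$ and $\mathbb E(X_\zeta-y)=1+O(\mathbb E\zeta/y)=1+O(\eta)$. Letting $\eta\to0$ proves $g(y)\to\Phi'(1)$.

Applying this to a sequence $y'$ with $y'/y\to v$ gives $g(y')\to v\Phi'(v)/\Phi(v)$. If $\delta=2$, it follows that $g\to0$.

Let $\delta\ne2$. By (6.5), the function $v\Phi'/\Phi$ is either constant, equal to $0$ or $2-\delta$, or strictly increasing with values between these two numbers. Fix $\lambda$ strictly between them. By compactness, for large $y$ the inequality $g(y)\ge\lambda$ implies $g\ge\lambda$ on $[2y,4y]$, and hence on $[2y,\infty)$. Therefore $g$ converges. Then $v\Phi'/\Phi$ is constant, so
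$$g(y)\to\gamma\in\{0,\,2-\delta\}. \tag{6.6}$$
In particular, $H$ is regularly varying with index $\gamma$.

### Step 5: the Doob transform

Let $\hat P(x,y)=Q(x,y)H(y)/H(x)$. It satisfies (M) by (6.4). It satisfies (I), because $\mathbb P_x(\tau\le r)\to0$ and (I) need only be checked for large $x$.

By (6.6), $x(H(x+j)/H(x)-1)\to\gamma j$ for fixed $j$. By (6.2), this quantity is $O(|j|)$ for $|j|\le x/2$. Larger jumps are negligible by (M) and (6.4). Hence
$$x\hat m_1(x)\to\mu+\gamma b,\qquad\hat m_2(x)\to b .$$
So $\hat P$ satisfies (L) with dimension $\delta+2\gamma\in\{\delta,4-\delta\}$.

The kernel $\hat P$ is transient, since $G_Q<\infty$. By Lamperti's criterion [L1], an irreducible chain satisfying (M) and (L) with dimension less than $2$ is recurrent. So the dimension of $\hat P$ is $\hat\delta$, and $\gamma=(2-\delta)^+$.

Since $\gamma\ge0$, we have $H(z)\le Cx^\varepsilon H(x)$ for $z\le x$. Therefore $\hat P$ satisfies (T) with $q=p-\varepsilon>\hat\delta$.

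Apply Theorem 1 and (4.8) to $\hat P$, after shifting the state space by one. Let $\hat\pi$ and $\hat V$ be the resulting objects, and put $H^*=\hat\pi/H$ and $N=\sqrt{bn}$. Uniformly in $1\le x,y\le KN$,
$$Q^n(x,y)\sim H(x)H^*(y)\,\mathcal B_{\hat\delta}(x/N,y/N)/\hat V(N).$$
Also $Q^n(x,y)\le CH(x)H^*(y)/\hat V(N)$ for all $x,y$.

We have $H^*(y)=y^{\max(1,\delta-1)+o(1)}$ and $P(y,0)=O(y^{-p})$. So $\sum_yH^*(y)P(y,0)$ is finite and positive, and so is $\sum_xP(0,x)H(x)$. Normalise $H$ and $\hat\pi$ so that both sums equal $1$. Dominated convergence gives
$$\mathbb P_x(\tau=n+1)=\sum_yQ^n(x,y)P(y,0)\sim\frac{H(x)\mathcal B_{\hat\delta}(x/N,0)}{\hat V(N)},\qquad f_{n+2}\sim\frac{\mathcal B_{\hat\delta}(0,0)}{\hat V(N)},$$
the first uniformly in $1\le x\le KN$. Since $\mathcal B_{\hat\delta}(u,0)=e^{-u^2/2}\mathcal B_{\hat\delta}(0,0)$ and $\hat V$ is regularly varying with index $\hat\delta$, Theorem 2 follows. ∎

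## 7. Proof of Theorem 3

Put $\ell(z)=(1+z)^\beta/\mu$, and abbreviate $\ell=\ell(y)$ and $s=s(y)$. Then
$$s^2\sim\sigma^2\sum_{w<y}\ell(w)^3\asymp y\ell^3,\qquad\ell^2\log y=o(s).$$
Let $T_w=\min\{n\ge0:X_n\ge w\}$, and let $N_w$ be the total number of visits to $w$. We shall invert the Fourier series
$$G_\theta(z,y)=\sum_ne^{in\theta}P^n(z,y).$$
Steps 1–5 find its limit for $\theta$ of order $1/s$. Step 6 provides an integrable bound.

### Step 1: a priori bounds

For a large constant $x_0$ we claim:
$$G(z,w)\le C\ell(w), \tag{7.1}$$
$$\mathbb P_z(X\text{ hits }w)\le C\ell/L\qquad(x_0\le w\le y,\ \ 1\le L\le y,\ \ z\ge w+L), \tag{7.2}$$
$$\sum_{w<k}G(z,w)\le C\ell(k)\big((k-z)^++\ell(k)\big), \tag{7.3}$$
$$\mathbb P_z(X_{T_w}\ge w+j)\le C\ell(w)j^{1-p}\qquad(z<w,\ j\ge1), \tag{7.4}$$
$$\mathbb E_z\max_{j\le k}(X_j-z)^2\le C(k+k^2z^{-2\beta})\qquad(z\ge2x_0), \tag{7.5}$$
$$\sum_{k<m}P^k(w,w)\le C\sqrt m . \tag{7.6}$$

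For $w\ge x_0$ put $\varphi(z)=K/\big(K+(z^{1-\beta}-w^{1-\beta})^+\big)$. For $z\ge w$ write $a=K+z^{1-\beta}-w^{1-\beta}$ and $\Delta=(z+\xi(z))^{1-\beta}-z^{1-\beta}$. Treating $\Delta\ge-a/2$ and $\Delta<-a/2$ separately gives
$$\varphi(z+\xi(z))\le K/a-K\Delta/a^2+4\Delta^2/a^2 .$$
Now $\mathbb E\Delta=(1-\beta)z^{-\beta}m_1(z)+O(z^{-1-\beta})\ge cz^{-2\beta}$ and $\mathbb E\Delta^2\le Cz^{-2\beta}$. So for a large constant $K$ we have $P\varphi\le\varphi$ on $[w,\infty)$. This also holds below $w$, where $\varphi=1$.

The hitting probability in (7.2) is thus at most $\varphi(z)$, which proves (7.2). Since $\mathbb P(\xi(w)\ge1)\ge c$, we have $(\varphi-P\varphi)(w)\ge cw^{-\beta}$. Also $G(w,w)(\varphi-P\varphi)(w)\le1$, which proves (7.1).

By (7.1) and (2.1), $A_{G(z,\cdot)}(k)\le C\ell(k)$. Moreover $m_1(w)\ge c/\ell(k)$ for $x_0\le w<k$. So (2.2), with $\omega$ the unit mass at $z$, gives (7.3). Summing over the position just before $T_w$ and using (7.1) gives (7.4).

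Let $M$ be the maximum modulus, up to time $k$, of the martingale $X_j-z-\sum_{i<j}m_1(X_i)$. The drift is nonnegative above $z/2$, so $z-X_j\le2M$ for $j\le k$. Considering the last visit to $[0,z]$ before time $j$ gives $X_j-z\le2M+C+Ckz^{-\beta}$. Doob's inequality now gives (7.5).

For large $w$, the function $(\cdot-w)^+$ is subharmonic, with excess at least $c$ at $w$. So the sum in (7.6) is at most $C\,\mathbb E_w(X_m-w)^+$. For $m\le w^{2\beta}$, apply (7.5). In all other cases (7.6) follows from (7.1).

### Step 2: a uniform renewal theorem

We show that
$$G(z,y)/\ell(y)\to1\qquad\text{as }y-z\to\infty. \tag{7.7}$$
Put $\nu=G(z,\cdot)/\ell$, fix $L$, and let $y\le k\le y+L\ell$. Then $0\le A_\nu(k)\le C$, with $C$ independent of $L$. By (2.2),
$$A_\nu(k+1)-A_\nu(k)=(\nu(k)-1+o(1))/\ell .$$
Lemma 4 applies along every sequence of such $k$, and hence uniformly.

If $\beta=0$, then $\nu(k)=\nu(y)+o(1)$. Summing over $k$ gives $|\nu(y)-1|\le C/L+o(1)$.

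If $\beta>0$, then $c_F=\sigma^2/2>0$. The bounded sequence $E(k)=A_\nu(k)-c_F$ equals $c_F(\nu(k)-1)+o(1)$. So it satisfies
$$E(k+1)=\big(1+1/(c_F\ell)\big)E(k)+o(1/\ell).$$
Solving backwards gives $|E(y)|\le Ce^{-L/c_F}+o(1)$.

In both cases, letting $L\to\infty$ proves (7.7).

### Step 3: decorrelation of local times

We show that
$$\sum_{x\le w,w'<y}|\operatorname{Cov}_x(N_w,N_{w'})|\le Cs^2. \tag{7.8}$$
Fix $w'<y$. The function $h=G(\cdot,w')/G(w',w')$ takes values in $[0,1]$ and is harmonic off $w'$. Let $L=\lceil K\ell\rceil$, with $K$ a large constant, and put $w_j=w'-jL$. Let $O_j$ be the oscillation of $h$ on $[0,w_j]$, with $O_j=0$ if $w_j<0$.

Start at $z\le w_{j+3}$, and let $\zeta$ be the first time that $X=w_{j+2}$ or $X\ge w_{j+1}$. By (7.7) and (7.1), the chain hits $w_{j+2}$ with probability bounded below. By (7.2), it hits $w_{j+2}$ after $T_{w_{j+1}}$ with probability at most $C/K$. So $\mathbb P_z(X_\zeta=w_{j+2})\ge c_0$, with $c_0>0$ independent of large $K$. By (7.4),
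$$\mathbb P_z(X_\zeta>w_{j+1-i})\le\epsilon_i:=C\ell(iL)^{1-p},\qquad i\ge1.$$
For large $K$ we have $\sum_i\epsilon_i\le c_0/4$.

Bound $h(z)-h(w_{j+2})=\mathbb E_z[h(X_\zeta)-h(w_{j+2})]$ above and below, according to the position of $X_\zeta$. This gives
$$O_{j+3}\le(1-c_0)O_j+2\sum_{i=1}^j\epsilon_iO_{j-i}+2\epsilon_{j+1}.$$
The finite sum $S=\sum_jO_j$ therefore satisfies $S\le3+(1-c_0/2)S+c_0/2$. So $S\le C$, and
$$\sum_{x\le w<w'}|G(w,w')-G(x,w')|\le G(w',w')\,LS\le C\ell^2 .$$
For $w<w'$ the Markov property gives
$$\operatorname{Cov}_x(N_w,N_{w'})=G(x,w)\big(G(w,w')-G(x,w')\big)+G(x,w')G(w',w).$$
By (7.3), $\sum_{w<w'}G(w',w)\le C\ell^2$. Also $\mathbb EN_w^2\le2G(w,w)^2$. So the sum in (7.8) is at most $Cy\ell^3\le Cs^2$.

Splitting off finitely many sites, we deduce
$$\operatorname{Var}_x\sum_{w<y}g(w)N_w=o(s^2)\qquad\text{whenever }g(w)\to0. \tag{7.9}$$

### Step 4: a central limit theorem for $T=T_y$

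Let $t(z)=\int_0^z\ell(v)\,dv$. Then $|t(z+j)-t(z)-\ell(z)j|\le\ell(z)j^2/(1+z)$. Put $g(w)=1-\ell(w)m_1(w)$, which tends to $0$, and
$$Z=\sum_{k<T}\ell(X_k)\big(X_{k+1}-X_k-m_1(X_k)\big).$$
By (7.1),
$$t(X_T)-t(x)=T-\sum_{k<T}g(X_k)+Z+O_{L^1}(\ell^2\log y).$$
By (7.4) and (7.1), $\mathbb E(X_T-y)\le C\ell$ and $\mathbb E(X_T-y)^2\le Cy\ell$. Hence $\mathbb E[t(X_T)-t(y)]\le C\ell^2$. By (7.3), the expected time spent below $y$ after $T$ is $O(\ell^2)$. Thus $\mathbb ET=U(y)+O(\ell^2)$ and
$$T=t(y)+\sum_{w<y}g(w)N_w-Z+o_{L^1}(s).$$
Subtracting means and using (7.9) gives
$$T-U(y)=-Z+o_{L^1}(s).$$

The predictable quadratic variation of $Z$ is
$$\sum_{w<y}\ell(w)^2\operatorname{Var}\xi(w)\,N_w+O_{L^1}(\ell^4).$$
By (7.7), this sum has mean $\sim s^2$. By (7.8), its standard deviation is $O(\ell^2s)=o(s^2)$. The expected sum of the $p$-th absolute powers of the increments of $Z$ is $O(y\ell^{p+1})=o(s^p)$. The martingale central limit theorem [HH, Cor. 3.1] now gives
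$$(T_y-U(y))/s\Rightarrow\mathcal N(0,1). \tag{7.10}$$

### Step 5: the limit of the Fourier transform

Fix $u\in\mathbb R$. Put $\theta=u/s$, $L=\lceil\ell\log y\rceil$ and $y'=y-2L$. The strong Markov property gives
$$G_\theta(x,y)=\mathbb E_x\big[e^{i\theta T_{y'}}G_\theta(X_{T_{y'}},y)\big].$$
By (7.4), $X_{T_{y'}}\in[y',y-L]$ with probability tending to $1$. For $z$ in this interval, (7.1) and (7.2) give
$$|G_\theta(z,y)-G(z,y)|\le\mathbb E_z\big[N_y\min(2,|\theta|T_{y+L})\big]+C\ell^2/L .$$
Here $\mathbb E_zN_y^2\le C\ell^2$, and $\mathbb E_zT_{y+L}\le C\ell L=o(s)$ by (7.3). By Cauchy–Schwarz, the right side is $o(\ell)$.

Also $U(y)-U(y')=O(\ell L)=o(s)$. So (7.7) and (7.10) yield
$$\ell^{-1}e^{-iuU(y)/s}\,G_{u/s}(x,y)\to e^{-u^2/2}. \tag{7.11}$$

### Step 6: an integrable bound

We show that
$$|G_\theta(x,y)|\le C\ell\,(|\theta|s)^{-4/(1+3\beta)},\qquad0<|\theta|\le\pi. \tag{7.12}$$
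For a constant $J_0$ chosen below, put
$$J=J(z)=\max\big(J_0,\lfloor\min(|\theta|^{-1},z^{2\beta})\rfloor\big),\qquad W(z,w)=\frac1J\Big|\sum_{k<J}e^{ik\theta}P^k(z,w)\Big| .$$

**Claim.** For large $z$, uniformly in $\theta$, we have $\sum_wW(z,w)\le1-c\theta^2J^2$.

Suppose first that $J>J_0$. Then $J\le z^{2\beta}$ and $|\theta|J\le1$. The measure $\omega(w)=\sum_{k<J}P^k(z,w)$ has mass $J$. By (7.5), at least half of it lies on $O(\sqrt J)$ sites. So the sites with $\omega(w)\ge c_1\sqrt J$ carry mass at least $J/4$.

Fix such a site $w$. Let $k,k'$ be independent, each with law $P^k(z,w)/\omega(w)$ on $[0,J)$. By (7.6) and the strong Markov property, any $m$ consecutive times contribute at most $C\sqrt m$ to $\omega(w)$. Hence, for a small constant $c_2$ and $J_0\ge1/c_2$, we have $|k-k'|\ge c_2J$ with probability at least $1/2$. Since $|\theta(k-k')|\le1$,
$$|\mathbb Ee^{ik\theta}|^2=\mathbb E\cos\theta(k-k')\le1-c\theta^2J^2 .$$
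This proves the Claim when $J>J_0$.

Now suppose $J=J_0$. By (AH), a point of $\operatorname{supp}F$ is a sum of differences of such points. So there are $j$ and $a$ with $F^{*j}(a)>0$ and $F^{*(j+1)}(a)>0$. Take $J_0\ge j+2$. For large $z$, both $P^j(z,z+a)$ and $P^{j+1}(z,z+a)$ are bounded below. The triangle inequality for these two terms then loses at least $c\theta^2$. This proves the Claim.

Put $f(z)=|G_\theta(z,y)|/G(y,y)\le1$. For $z\ne y$ we have $f(z)\le Pf(z)$. Next, average the identity
$$G_\theta=\sum_{j<k}e^{ij\theta}P^j+e^{ik\theta}P^kG_\theta$$
over $k<J$. By (7.5), for large $z<y/2$,
$$f(z)\le Wf(z)+\mathbb P_z(T_y<J)\le Wf(z)+CJ/y^2. \tag{7.13}$$

Let $D=D_0|\theta|^{-2/(1+3\beta)}$, with $D_0$ a large constant. For $z\ge D$ we have $\theta^2z^{1+3\beta}\ge D_0$ and $|\theta|^{1/2}z\ge cD_0$. Hence $\theta^2J^{3/2}z\ge cD_0$. The Claim and (7.5) give
$$\sum_wW(z,w)w^2\le z^2-c\theta^2J^2z^2+Cz\sqrt J\le z^2-(cD_0-C)z\sqrt J,\qquad z\ge D. \tag{7.14}$$

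Choose $C_1$ with $2zm_1(z)+m_2(z)<C_1(1+z)^{1-\beta}$ for all $z$, and put
$$\Psi(z)=C_1\sum_{w<D}G(z,w)(1+w)^{1-\beta},\qquad\Phi(z)=4\big(z^2+\Psi(z)\big)/y^2 .$$
By (7.1), $\Psi\le CD^2$. The function $\Psi$ is nonnegative and superharmonic, so $W\Psi\le\Psi$. We now have three facts.

- For $z\ge y/2$, we have $f-\Phi\le0$.
- For $z<\min(D,y/2)$, the choice of $C_1$ gives $P\Phi<\Phi$. So $f-\Phi<P(f-\Phi)$.
- For $D\le z<y/2$, we have $f-\Phi<W(f-\Phi)$ once $D_0$ is large. This follows from (7.13), (7.14) and $\sqrt J\le Cz$.

The kernels $P$ and $W$ are substochastic, so $f-\Phi$ cannot have a positive maximum. Hence $f(x)\le\Phi(x)\le CD^2/y^2$. Since $s\asymp y^{(1+3\beta)/2}$, this is (7.12).

### Step 7: inversion

We have
$$\frac s\ell P^n(x,y)=\frac1{2\pi}\int_{-\pi s}^{\pi s}e^{-iu(n-U(y))/s}\cdot\ell^{-1}e^{-iuU(y)/s}G_{u/s}(x,y)\,du .$$
By (7.1) and (7.12), the integrand is bounded by $C\min(1,|u|^{-4/(1+3\beta)})$. This is integrable because $\beta<1$. So (7.11) and dominated convergence prove the first assertion, uniformly in $n$.

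By (7.7), $y_n\sim(\mu(1+\beta)n)^{1/(1+\beta)}$, and for $|y-y_n|\le K\sqrt n$,
$$U(y)-n=(y-y_n)\ell(y_n)(1+o(1))+O(\ell(y_n)).$$
In this range $s(y)/\ell(y)\sim\sigma_n$, and the second assertion follows. ∎

## 8. Two remarks on the hypotheses

**The exponent in (T) cannot be lowered.** Let $2<q<\delta$. Take a bounded-jump chain satisfying (L) and (I), and add jumps from each $z$ to $0$ with probability $c(1+z)^{-q}$. Conditions (M), (L) and (I) persist. Since $\mathbb E_0X_n^2\le Cn$, we get $P^{n+1}(0,0)\ge cn^{-q/2}$. So even (1.1) fails.

**Theorem 3 fails on $\mathbb R$ under weak convergence of the jumps alone.** Let $\xi$ be uniform on $[1,3]$, and put $\epsilon_n=(n+16)^{-1/4}$. Construct disjoint finite sets $S_0=\{0\},S_1,S_2,\dots$ inductively as follows. From $z\in S_n$, the chain jumps by $\xi-\epsilon_n\operatorname{sign}(z-2n)$ and is then rounded into $S_{n+1}$, with error at most $2^{-n-2}$. From all other points it jumps by $\xi$.

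Each $S_n$ is finite, so $\xi(z)\Rightarrow\xi$ as $z\to\infty$, and the renewal theorem of [K2] applies. However, for $X_0=0$ the process $Y_n=X_n-2n$ satisfies
$$\mathbb EY_{n+1}^2\le\mathbb EY_n^2-2\epsilon_n\mathbb E|Y_n|+C .$$
Hence $\mathbb E|Y_n|=O(n^{1/4})$ along a subsequence, and there is no non-degenerate limit on the scale $\sqrt n$.

## References

[A] K. S. Alexander, Excursions and local limit theorems for Bessel-like random walks, *Electron. J. Probab.* 16 (2011); arXiv:0912.4550.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CD] G. Choquet, J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *C. R. Acad. Sci. Paris* 250 (1960), 799–801.

[CH] D. A. Croydon, B. M. Hambly, Local limit theorems for sequences of simple random walks on graphs, *Potential Anal.* 29 (2008).

[DG1] D. Dolgopyat, I. Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.

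[DG2] D. Dolgopyat, I. Goldsheid, Local limit theorems for random walks in a random environment on a strip, arXiv:1910.12961.

[DKW1] D. Denisov, D. Korshunov, V. Wachtel, Renewal theory for transient Markov chains with asymptotically zero drift, *Trans. Amer. Math. Soc.* 373 (2020); arXiv:1907.07940.

[DKW2] D. Denisov, D. Korshunov, V. Wachtel, *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*, Cambridge University Press, 2025; arXiv:1612.01592.

[EPW] A. Elvey Price, M. Peigné, V. Wachtel, Local limit theorem for the Kemperman's oscillating walk, arXiv:2611.30318.

[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[K1] D. Korshunov, Limit theorems for general Markov chains, *Sib. Math. J.* 42 (2001), 301–316.

[K2] D. Korshunov, The key renewal theorem for a transient Markov chain, *J. Theoret. Probab.* 21 (2008); arXiv:0711.2169.

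[L1] J. Lamperti, Criteria for the recurrence or transience of stochastic process I, *J. Math. Anal. Appl.* 1 (1960).

[L2] J. Lamperti, A new class of probability limit theorems, *J. Math. Mech.* 11 (1962).

[LMW] C. H. Lo, M. V. Menshikov, A. R. Wade, Strong transience for one-dimensional Markov chains with asymptotically zero drifts, arXiv:2208.12955.

[Ma] P. Mathieu, Carne–Varopoulos bounds for centered random walks, *Ann. Probab.* 34 (2006).

[MW] M. V. Menshikov, A. R. Wade, Rate of escape and central limit theorem for the supercritical Lamperti problem, *Stochastic Process. Appl.* 120 (2010); arXiv:0911.2599.

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[V] S. R. S. Varadhan, Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion, *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995).
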